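\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}

\title[Colorful line transversals in the plane]{Colorful line transversals in the plane with the optimal number of families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F_1,\F_2,\F_3$ be families of compact connected sets in the plane, and suppose that any three sets, one from each family, are met by a line. We prove that one of the families is pierced by three lines. This confirms a conjecture of McGinnis and Zerbib, who proved the corresponding statement for six families. The best previous result, due to Csizmadia, needed five.
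The theorem of McGinnis and Zerbib assumes only that any three sets from different families form a tight triple, meaning that the convex hulls of their pairwise unions have a common point. We find the optimal number of families under this weaker assumption as well. Four families suffice, even if the three lines are required to be concurrent or parallel. Three families do not suffice, even for arbitrary lines.
\end{abstract}

\maketitle

\section{Introduction}

A {\em line transversal} of a collection of sets in the plane is a line that meets all of them. A family $\F$ is {\em pierced} by $k$ lines, not necessarily distinct, if each member of $\F$ meets at least one of these lines. Given families $\F_1,\dots,\F_n$, we say that the members of $\F_c$ have {\em color} $c$, and we call three sets taken from three different families a {\em colorful triple}. Members of families are always nonempty.

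Suppose that every three members of a family of compact convex sets in the plane have a line transversal. Eckhoff \cite{Eckhoff73} showed in 1973 that two lines may fail to pierce such a family. Kramer \cite{Kramer} proved that five lines are always enough, and in 1993 Eckhoff \cite{Eckhoff93} lowered this to four. The sharp bound, three, was obtained in 2021 by McGinnis and Zerbib \cite{MZ}.

Their theorem is colorful, and it uses a weaker hypothesis introduced by Holmsen \cite{Holmsen}. Sets $A,B,C$ form a {\em tight triple} if
$$\conv(A\cup B)\cap \conv(A\cup C)\cap \conv(B\cup C)\neq \emptyset.$$
Every triple with a line transversal is tight. The main theorem of \cite{MZ} states that if all colorful triples of six families of compact connected sets in $\R^2$ are tight, then one of the families is pierced by three lines.

The hypothesis makes sense as soon as there are three families. In their survey \cite[Section 3.4]{MZsurvey}, McGinnis and Zerbib conjectured that three families are enough when all colorful triples have line transversals. In 2025 Csizmadia \cite{Csizmadia} reduced the number of families from six to five, and showed in addition that the three lines can be taken concurrent or parallel. His theorem is stated for line transversals, but his argument also applies to tight triples.

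Here we determine the optimal number of families under each of the two hypotheses. First, the conjecture is true.

\begin{theorem}\label{thm:three}
Let $\F_1,\F_2,\F_3$ be families of compact connected sets in $\R^2$. If every colorful triple has a line transversal, then one of the families is pierced by three lines.
\end{theorem}

With fewer families there are no colorful triples, and by Eckhoff's example the number of lines cannot be lowered either. For tight triples the answer is different: the least number of families that works is four.

\begin{theorem}\label{thm:four}
Let $\F_1,\dots,\F_4$ be families of compact connected sets in $\R^2$. If every colorful triple is tight, then one of the families is pierced by three lines that are concurrent or parallel.
\end{theorem}

\begin{theorem}\label{thm:example}
There are finite families $\F_1,\F_2,\F_3$ of compact convex sets in $\R^2$ such that every colorful triple is tight and none of the families is pierced by three lines.
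\end{theorem}

We follow \cite{MZ} in describing three lines by six points on a circle, and we follow Gale's proof of the colorful KKM theorem \cite{Gale} in extracting colorful triples from doubly stochastic matrices. The proofs of Theorems \ref{thm:three} and \ref{thm:four} add two ingredients. One is a geometric lemma, used for Theorem \ref{thm:three}, by which a suitable configuration of four sets of two colors forces the third color to be pierced by three lines (Lemma \ref{lem:four}). The other is topological. Instead of fixing one of the six points, we let them all travel around the circle, and the resulting symmetry gives one more equation, much as in the six-partition theorem of Buck and Buck \cite{Buck}.

To state the topological tool, let $\Delta=\{x\in\R^6 \mid x_j\ge 0,\ \sum_j x_j=1\}$, with coordinates indexed modulo $6$, and define $\sigma:\Delta\to\Delta$ by $(\sigma x)_j=x_{j+3}$. Put
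$$X=(\R/\Z)\times\Delta,\qquad \iota(z,x)=(z+\tfrac12,\sigma x).$$

\begin{theorem}\label{thm:top}
Let $p_j:X\to[0,\infty)$, $j\in\Z/6\Z$, and $f,g:X\to\R$ be continuous functions such that
\begin{enumerate}[\rm(a)]
\item $p_j\circ\iota=p_{j+3}$, $f\circ\iota=-f$ and $g\circ\iota=-g$;
\item $p_j(z,x)=0$ whenever $x_j=0$;
\item $f(z,x)\ge0$ whenever $x_1=x_3=x_5=0$.
\end{enumerate}
Then there is a point of $X$ at which
\begin{equation}\label{eq:sol}
p_1=p_3=p_5,\qquad p_2=p_4=p_6,\qquad f=g=0.
\end{equation}
\end{theorem}

\section{Proof of Theorem \ref{thm:top}}

Let $X_0\subset X$ be the set where $x_1=x_3=x_5=0$. For $\eps>0$, the functions $p_j+\eps x_j$, $f+\eps\sum_j(-1)^jx_j$ and $g$ again satisfy (a)--(c). Since $X$ is compact, it is enough to solve \eqref{eq:sol} for these functions and let $\eps\to0$. So we may assume that $p_j>0$ exactly when $x_j>0$, and that $f>0$ on $X_0$. Multiplying $f$ by a large constant and truncating it to $[-1,1]$ does not change its zeros. Hence we may also assume that $|f|\le 1$, that $f=1$ near $X_0$, and thus that $f=-1$ near $\iota(X_0)$.

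Define $\Phi:X\to\Delta$ by
$$\Phi_j=\frac{1-f}{2}\cdot\frac{p_j}{p_1+p_3+p_5}\quad (j\text{ odd}),\qquad
\Phi_j=\frac{1+f}{2}\cdot\frac{p_j}{p_2+p_4+p_6}\quad (j\text{ even}).$$
Near a zero of a denominator the first factor vanishes identically, and there we set $\Phi_j=0$. The map $\Phi$ is continuous, $\Phi\circ\iota=\sigma\circ\Phi$, and $\Phi_j=0$ when $x_j=0$. Let $b$ be the barycenter of $\Delta$. Any point with $\Phi=b$ and $g=0$ satisfies \eqref{eq:sol}. Assume for contradiction that $g$ has no zero on $\Phi^{-1}(b)$.

We use the standard properties of the Brouwer degree (see \cite{Lloyd}). For each $z$, the map $\Phi^z=\Phi(z,\cdot)$ sends every face of $\Delta$ into itself. The linear homotopy to the identity therefore avoids $b$ on $\partial\Delta$, and $\deg(\Phi^z,\operatorname{int}\Delta,b)=1$. Put
$$U_z^{\pm}=\{x\in\operatorname{int}\Delta\mid \pm g(z,x)>0\},\qquad d^\pm(z)=\deg(\Phi^z,U_z^\pm,b).$$
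By additivity, $d^+(z)+d^-(z)=1$. The sets $\Phi^{-1}(b)\cap\{\pm g>0\}$ are compact and avoid $(\R/\Z)\times\partial\Delta$. By excision and homotopy invariance, $d^+$ and $d^-$ are therefore locally constant, and hence constant.

On the other hand, $\Phi^{z+1/2}=\sigma\circ\Phi^z\circ\sigma^{-1}$ and $U^+_{z+1/2}=\sigma(U_z^-)$. Conjugation by an affine isomorphism fixing $b$ preserves the degree, so $d^+(z+\frac12)=d^-(z)$. Thus $2d^+=1$, which is impossible for an integer. \qed

\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

Of three collinear points, the middle one cannot be strictly separated from the other two. This gives the following observation.
\begin{enumerate}
\item[($*$)] If each of three sets is strictly separated by a line from the union of the other two, then the three sets have no line transversal.
\end{enumerate}

Let $T$ be an open triangle with barycentric coordinates $b_1,b_2,b_3$. These are affine functions with $b_1+b_2+b_3=1$, and $0<b_i<1$ on $T$. The {\em vertex cones} of $T$ are the sets $V_i=\{b_j<0\text{ for both }j\ne i\}$, $i=1,2,3$ (see Figure \ref{fig}). Note that $b_i>1$ on $V_i$.

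\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\fill[gray!25] (-1,0)--(1,0)--(0,1.732)--cycle;
\fill[gray!25] (-1,0)--(-3.4,0)--(-2.2,-2.078)--cycle;
\fill[gray!25] (1,0)--(3.4,0)--(2.2,-2.078)--cycle;
\fill[gray!25] (0,1.732)--(-.9,3.291)--(.9,3.291)--cycle;
\draw[dashed] (-2.2,-2.078)--(.9,3.291);
\draw[dashed] (2.2,-2.078)--(-.9,3.291);
\draw[thick] (-3.6,0)--(3.6,0) node[right] {$b_3=0$};
\draw[thick] (.3,-2.252)--(-2.6,2.771) node[above] {$b_1=1$};
\draw[thick] (-.3,-2.252)--(2.6,2.771) node[above] {$b_2=1$};
\node at (0,.6) {$T$};
\node at (-2.2,-.7) {$V_1$};
\node at (2.2,-.7) {$V_2$};
\node at (0,2.8) {$V_3$};
\end{tikzpicture}
\caption{A triangle, its vertex cones, and the three piercing lines of Lemma \ref{lem:four} (solid).}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:four}
Let $\F_1,\F_2,\F_3$ satisfy the hypothesis of Theorem \ref{thm:three}. Suppose that there are sets $A_0\subset T$ and $A_i\subset V_i$, $i=1,2,3$, two of which have one color, while the other two have a second color. Then the family of the third color is pierced by three lines.
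\end{lemma}

\begin{proof}
Number the vertices so that $A_0,A_2$ have one color and $A_1,A_3$ have the other. Suppose that a set $C$ of the third color misses the lines $b_1=1$, $b_2=1$ and $b_3=0$. Being connected, $C$ lies in one of the five regions in the table below. Each row gives sets $A,A'$ such that $C,A,A'$ is a colorful triple, and for each of these three sets a line strictly separating it from the other two.
$$
\begin{array}{l|cc|ccc}
 & & & \multicolumn{3}{c}{\text{line separating}}\\
\text{region containing }C & A & A' & C & A & A'\\ \hline
b_3<0,\ b_2<1\ \ (\text{so }b_1>0) & A_2 & A_3 & b_1=0 & b_2=1 & b_3=0\\
b_3<0,\ b_2>1 & A_0 & A_1 & b_2=1 & b_3=0 & b_2=0\\
b_3>0,\ b_2>1\ \ (\text{so }b_1<0) & A_0 & A_3 & b_2=1 & b_1=0 & b_2=0\\
b_3>0,\ b_1>1\ \ (\text{so }b_2<0) & A_0 & A_3 & b_1=1 & b_2=0 & b_1=0\\
b_3>0,\ b_1<1,\ b_2<1 & A_2 & A_1 & b_3=0 & b_2=1 & b_1=1
\end{array}
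$$
By ($*$), this contradicts the hypothesis in every case.
\end{proof}

We next set up notation that will serve for both Theorem \ref{thm:three} and Theorem \ref{thm:four}. The triples of lines in the projective plane form a compact space. Those that meet a given compact subset of $\R^2$ form a closed set, and so do those with a common point. The line at infinity meets none of our sets and can be discarded. Hence a family that is not pierced by three lines has a finite subfamily with the same property, and likewise for three concurrent or parallel lines. So we may assume that the families are finite, and that all their members lie in the open unit disk $D$.

Let $\gamma(t)=(\cos2\pi t,\sin2\pi t)$. For $(z,x)\in X$, define real numbers $y_j$, $j\in\Z$, by
$$y_j-y_{j-1}=x_j,\qquad \tfrac16(y_1+\dots+y_6)\equiv z \pmod 1.$$
They are determined up to adding one integer to all of them, and $y_{j+6}=y_j+1$. The affine functions
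$$h_j(u)=\Big\langle u,\gamma\Big(\frac{y_j+y_{j+3}}2\Big)\Big\rangle-\cos\big(\pi(y_{j+3}-y_j)\big)$$
are well defined, depend continuously on $(z,x)$, and satisfy $h_{j+3}=-h_j$. The line $\ell_j=\ell_{j+3}=\{h_j=0\}$ passes through $\gamma(y_j)$ and $\gamma(y_{j+3})$, and is tangent to the circle if these points coincide. The set $H_j=\{u\in D\mid h_j(u)>0\}$ is the interior of the convex hull of the arc $\gamma([y_j,y_{j+3}])$.

The lines $\ell_1,\ell_2,\ell_3$ divide $D$ into eight open {\em cells}, some of them empty:
$$T_0=H_0\cap H_2\cap H_4,\qquad T_1=H_1\cap H_3\cap H_5,\qquad R_j=H_{j-3}\cap H_{j-2}\cap H_{j-1},$$
where $j\in\Z/6\Z$. The signs of $(h_1,h_3,h_5)$ on the cells are
$$
\begin{array}{llll}
T_1:(+,+,+), & R_1:(-,-,+), & R_3:(+,-,-), & R_5:(-,+,-),\\
T_0:(-,-,-), & R_4:(+,+,-), & R_6:(-,+,+), & R_2:(+,-,+).
\end{array}
$$
We call the cells in the first row {\em odd} and those in the second row {\em even}. Among any three cells of the same parity, each is separated from the other two by one of the lines. So by ($*$), sets lying in three different cells of the same parity have no line transversal. The involution $\iota$ replaces $y_j$ by $y_{j+3}$. It therefore exchanges $R_j$ with $R_{j+3}$, and $T_0$ with $T_1$.

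\begin{lemma}\label{lem:cells}
The following hold at every point of $X$.
\begin{enumerate}[\rm(i)]
\item If $x_j=0$ then $R_j=\emptyset$. If $x_3=0$ then $T_0=\emptyset$.
\item At most one of $T_0,T_1$ is nonempty. If $T_1\neq\emptyset$, then $T_1$ is an open triangle, and its three vertex cones contain $R_1,R_3,R_5$, one each.
\item If $T_0=T_1=\emptyset$, then $\ell_1,\ell_2,\ell_3$ have a common point.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x_j=0$ then $H_{j-1}\subset H_j$, so $H_{j-3}\cap H_{j-1}=\emptyset$. Both assertions follow.

(ii) On the open arc $\gamma((y_{j-1},y_j))$ the signs of $(h_1,h_3,h_5)$ are those listed for $R_j$. These arcs cover all but finitely many points of the circle, so the open convex set $\{u\in\R^2\mid h_1,h_3,h_5>0\}$ misses the circle. If $T_1\neq\emptyset$, this set is therefore equal to $T_1$. It is a bounded intersection of three halfplanes, hence a triangle, and $h_1,h_3,h_5$ are positive multiples of its barycentric coordinates. They are never all negative, so $T_0=\emptyset$. The positions of $R_1,R_3,R_5$ can be read from their signs.

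(iii) Any two of the lines meet in the closed disk, since their points on the circle interlace. If the three lines have no common point, they bound a triangle whose interior lies in $D$ and is a cell. If this cell were $R_j$, then $x_j>0$ by (i), and the open triangle would contain the arc $\gamma((y_{j-1},y_j))$. Hence it is $T_0$ or $T_1$.
\end{proof}

For a cell $K=H_i\cap H_j\cap H_k$ and a color $c$, define the weight
$$w_c(K)=\sum_{F\in\F_c}\max\Big\{0,\ \min_{u\in F}\min\{h_i(u),h_j(u),h_k(u)\}\Big\}.$$
This is a continuous function on $X$, positive exactly when $K$ contains a set of color $c$. The members of $\F_c$ are connected, so if $\ell_1,\ell_2,\ell_3$ do not pierce $\F_c$, then $w_c(K)>0$ for some cell $K$. We write
$$\alpha_c=w_c(R_1)+w_c(R_3)+w_c(R_5),\qquad \beta_c=w_c(R_2)+w_c(R_4)+w_c(R_6).$$
We will use the following consequence of Birkhoff's theorem \cite{Birkhoff}: a nonnegative square matrix whose rows and columns all have the same positive sum has a set of positive entries, one in each row and each column.

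\begin{proof}[Proof of Theorem \ref{thm:three}]
Suppose that none of the families is pierced by three lines. For each $c$, the sum of $w_c$ over the eight cells is then a positive $\iota$-invariant function. Dividing $w_c$ by it, we may assume that
\begin{equation}\label{eq:norm}
\alpha_c+\beta_c+w_c(T_0)+w_c(T_1)=1\qquad(c=1,2,3).
\end{equation}
Put $t_i=\sum_c w_c(T_i)$ and $q_c=\alpha_c-\beta_c+w_c(T_0)-w_c(T_1)$, and define
$$p_j=\sum_{c=1}^3w_c(R_j),\qquad f=q_1-q_2+2(t_1-t_0),\qquad g=q_2-q_3.$$
Condition (a) of Theorem \ref{thm:top} holds by construction, and (b) holds by Lemma \ref{lem:cells}(i). Wherever $T_0=\emptyset$, equation \eqref{eq:norm} gives $q_c=2\alpha_c-1$, and so
\begin{equation}\label{eq:fg}
f=2(\alpha_1+t_1-\alpha_2),\qquad g=2(\alpha_2-\alpha_3).
\end{equation}
If $x_1=x_3=x_5=0$, then $T_0,R_1,R_3,R_5$ are empty and $f=2t_1\ge0$. Thus (c) holds too.

Fix a point satisfying \eqref{eq:sol}. Its image under $\iota$ also satisfies \eqref{eq:sol}, so by Lemma \ref{lem:cells}(ii) we may assume that $T_0=\emptyset$. By \eqref{eq:fg},
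\begin{equation}\label{eq:alpha}
\alpha_1+t_1=\alpha_2=\alpha_3.
\end{equation}

Suppose first that $t_1=0$. Then the $\alpha_c$ have a common value $\alpha$, and every $\beta_c$ equals $1-\alpha$. By \eqref{eq:sol}, all rows and columns of the $3\times3$ matrix $(w_c(R_j))_{j\text{ odd}}$ have sum $\alpha$, and all those of $(w_c(R_j))_{j\text{ even}}$ have sum $1-\alpha$. One of these two numbers is positive. Birkhoff's theorem gives a colorful triple lying in three different cells of the same parity, a contradiction.

Suppose now that $t_1>0$, and let $a$ be the color of a set in $T_1$. Let $m=p_1=p_3=p_5$. By \eqref{eq:alpha} we have $3m=\alpha_1+\alpha_2+\alpha_3>0$, and $\alpha_c\le\frac32m<2m$ for every $c$. Consequently,
\begin{enumerate}
\item[($**$)] for every color $c$, at least two of $R_1,R_3,R_5$ contain a set of a color other than $c$.
\end{enumerate}
If both colors other than $a$ occur in the cells $R_1,R_3,R_5$, then by ($**$) with $c=a$ they occur in two different cells. Together with the set in $T_1$, this gives a colorful triple in three different odd cells, which is impossible.

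So only $a$ and one other color $a'$ occur in $R_1,R_3,R_5$. By ($**$), each of them occurs in at least two of these cells. Take two cells in which $a'$ occurs. We can choose them so that $a$ occurs in the third: this is clear if $a'$ occurs in all three cells, and otherwise it follows from $m>0$. By Lemma \ref{lem:cells}(ii), we now have sets of color $a$ in the triangle $T_1$ and in one of its vertex cones, and sets of color $a'$ in the other two vertex cones. By Lemma \ref{lem:four} the third family is pierced by three lines, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:four}}

Suppose that none of the four families is pierced by three concurrent or parallel lines. We use the cells and the weights of Section \ref{sec:three}, without the normalization \eqref{eq:norm}. Below, $I$ ranges over the sets $\{1,2,3\}$, $\{1,2,4\}$ and $\{1,3,4\}$. For $1\le c\le 4$ put
$$m_{cj}=w_c(R_j)\sum_{I\ni c}\ \prod_{d\in I\setminus\{c\}}\alpha_d\qquad(j\text{ odd}),$$
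and define $m_{cj}$ for even $j$ in the same way, with $\beta_d$ in place of $\alpha_d$. Let
$$p_j=\sum_{c=1}^4m_{cj},\qquad f=\area(T_1)-\area(T_0),\qquad g=\alpha_1-\beta_1.$$
These functions are continuous. They satisfy condition (a) of Theorem \ref{thm:top} by construction, and conditions (b) and (c) by Lemma \ref{lem:cells}(i). Fix a point satisfying \eqref{eq:sol}.

Since $f=0$, Lemma \ref{lem:cells} shows that $T_0=T_1=\emptyset$ and that the three lines are concurrent. They pierce none of the families, so $\alpha_c+\beta_c>0$ for every $c$. Since $g=0$, both $\alpha_1$ and $\beta_1$ are positive. Among the colors $2,3,4$, two have $\alpha_c>0$ or two have $\beta_c>0$. Applying $\iota$ if necessary, we may assume the former. Then
$$m=\sum_I\prod_{d\in I}\alpha_d>0.$$

Consider the $4\times3$ matrix $(m_{cj})_{j\text{ odd}}$. Row $c$ has sum $\sum_{I\ni c}\prod_{d\in I}\alpha_d\le m$, and the sum of all entries is $3m$. As $p_1=p_3=p_5$, every column has sum $m$. We can therefore append a nonnegative fourth column so that all rows and columns have sum $m$. By Birkhoff's theorem there is a colorful triple $A_1\subset R_1$, $A_3\subset R_3$, $A_5\subset R_5$. But
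$$\conv(A_1\cup A_3)\cap\conv(A_3\cup A_5)\cap\conv(A_5\cup A_1)\subset H_0\cap H_2\cap H_4=T_0=\emptyset,$$
so this triple is not tight, a contradiction. \qed

\section{Proof of Theorem \ref{thm:example}}

We start from a family that only just consists of tight triples and is only just pierced by three lines, and we perturb it in three different ways. Write
$$e(t)=(\cos t,\sin t),\qquad n(t)=(-\sin t,\cos t),\qquad \omega=\pi/3.$$
For a small $\rho>0$, the {\em basic sets} are the chords and the trimmed half-disks
$$S(t)=\conv\{e(t),e(t+\omega)\},\qquad B(t)=\{u\mid |u|\le\tfrac12-\rho,\ \langle u,e(t)\rangle\ge\rho\},\qquad t\in\R.$$

Three distinct lines through a point $P$ divide the plane into six closed sectors. We call three of them {\em alternate} if no two are adjacent. Every closed halfplane with $P$ on its boundary contains two adjacent sectors. Hence $P$ lies in the convex hull of any three points taken one from each of three alternate sectors.

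\begin{lemma}\label{lem:sectors}
If compact convex sets $A_1,A_2,A_3$ do not form a tight triple, then they lie in the interiors of three alternate sectors of three distinct concurrent lines.
\end{lemma}

\begin{proof}
Let $K_i=\conv\bigcup_{j\ne i}A_j$. The compact convex set $K_1\times K_2\times K_3$ misses the diagonal of $(\R^2)^3$. Separating the two, we get linear functions $\phi_1,\phi_2,\phi_3$ on $\R^2$ with $\sum\phi_i=0$ and $\sum\min_{K_i}\phi_i>0$. After adding constants with sum zero, we have $\phi_i>0$ on $K_i$ for each $i$. On $A_i$, the function $\phi_i$ is then negative and the other two are positive. By ($*$), the affine map $(\phi_1,\phi_2,\phi_3)$ has three noncollinear points in its image, so it is an isomorphism onto the plane of vectors with coordinate sum zero. The lines $\phi_i=0$ are as required.
\end{proof}

\begin{lemma}\label{lem:rigid}
The following holds for all sufficiently small $\rho>0$. If three basic sets lie in three alternate sectors of three distinct concurrent lines, then they are chords $S(\theta)$, $S(\theta+2\omega)$, $S(\theta+4\omega)$, and the lines are the main diagonals of the regular hexagon with vertices $e(\theta+j\omega)$.
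\end{lemma}

\begin{proof}
Consider a closed convex sector with apex $P$, $|P|\le\sqrt3/2$, that meets the unit circle in an arc of length at most $\omega$. We first show that it contains no half-disk of radius $\frac12$ centered at the origin.

Suppose it does. Let $\varphi$ be its angle, and let $k_1,k_2$ be the distances from the origin to the lines of its two sides. The sector contains the origin, so its arc has length $\varphi+\arcsin k_1+\arcsin k_2$. In particular $\varphi\le\omega$, and so $P\neq0$. We have $k_i=|P|\sin\varphi_i$ with $\varphi_i\ge0$ and $\varphi_1+\varphi_2=\varphi$, which gives $\varphi\ge\frac2{\sqrt3}(k_1+k_2)$. The outer unit normals $\nu_1,\nu_2$ of the sides make the angle $\pi-\varphi$. If some $\frac12\nu_i$ lies in the half-disk, then $k_i\ge\frac12$. Otherwise each $\nu_i$ is within angle $\varphi$ of an end of the diameter of the half-disk, and $k_i\ge\frac12\cos\varphi\ge\frac14$ for both $i$. In either case $k_1+k_2\ge\frac12$. So the arc has length at least $\frac12(1+\frac2{\sqrt3})>\omega$, a contradiction.

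By compactness, if $\rho$ is small then no such sector contains a set $B(t)$. Now let three basic sets lie in alternate sectors with apex $P$. Every basic set has a point of norm at most $\sqrt3/2$, so $|P|\le\sqrt3/2$. Each of the three sectors thus meets the circle in an arc of length at least $\omega$, and of length more than $\omega$ if it contains a set $B(t)$.

Let these arcs have lengths $2\xi_1,2\xi_2,2\xi_3$, and let the other three arcs have lengths $2\zeta_1,2\zeta_2,2\zeta_3$. By similar triangles, in an inscribed hexagon with concurrent main diagonals the two products of alternate sides are equal. That is, $\prod\sin\xi_i=\prod\sin\zeta_i$. Since $\frac\pi6\le\xi_i\le\frac{2\pi}3$, the left side is at least $\frac18$. Since $\sum\zeta_i\le\frac\pi2$, the right side is at most $\frac18$, by the strict concavity of $\log\sin$. Equality forces all six arcs to have length $\omega$, and the lemma follows.
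\end{proof}

Fix such a $\rho<\frac14$. For $c=1,2,3$ let $v_c(t)=\cos(3t+2\pi c/3)$. Then
\begin{equation}\label{eq:v}
v_c(t+\omega)=-v_c(t),\qquad \sum_{c}v_c(t)=0,\qquad \sum_cv_c(t)^2=\tfrac32.
\end{equation}
For parameters $0<\eps,\eta\le\frac1{100}$, define
\begin{align*}
J_c(t)&=\{re(t)+\eps v_c(t)n(t)\mid 1-\eta\le r\le1+\eta\},\\
F_c(t)&=\conv\big(J_c(t+\eps^2)\cup J_c(t+\omega-\eps^2)\big).
\end{align*}
Let $\F_c$ consist of all the sets $F_c(t)$ and $B(t)$, $t\in\R$.

We will need the position of the segment $J_c(t)$ relative to a line $L=0$, where $L(u)=\langle u,n(\theta)\rangle-d$. Put $s=t-\theta$ and $a=d-\eps v_c(\theta)$. At the point $u$ of $J_c(t)$ with parameter $r$, the mean value theorem in the variable $s$ gives
\begin{equation}\label{eq:lin}
L(u)=r\sin s+\eps v_c(\theta+s)\cos s-d=\lambda s-a,\qquad |\lambda-r|\le s^2+4\eps.
\end{equation}

\begin{lemma}\label{lem:nopierce}
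If $\eta$ and $\eps$ are sufficiently small, then no $\F_c$ is pierced by three lines.
\end{lemma}

\begin{proof}
Only lines at distance at most $2$ from the origin need to be considered. Call a triple of lines {\em nearly regular} if its lines can be written as $L_j=0$, $j\in\Z$, where $L_j(u)=\langle u,n(\theta_j)\rangle-d_j$ and
$$\theta_{j+3}=\theta_j+\pi,\qquad d_{j+3}=-d_j,\qquad |\theta_{j+1}-\theta_j-\omega|<\tfrac1{100},\qquad |d_j|<\tfrac1{100}.$$
The remaining triples form a compact set, which does not depend on $\eta$ and $\eps$.

Each of these remaining triples misses a basic set. Indeed, if the points where the lines meet the unit circle are not the six vertices of a regular hexagon, then some closed arc of length $\omega$ avoids the lines, and so does its chord. If they are, then the lines pair up the six vertices and are not all main diagonals. So at most one of them passes through the origin, the others are at distance at least $\frac12$ from it, and some $B(t)$ is missed.

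By compactness there is $\delta>0$ such that each of these triples is at distance more than $\delta$ from some basic set. Every point of $F_c(t)$ is within $\eta+\eps+\eps^2$ of $S(t)$. So if $\eta+\eps+\eps^2<\delta$, none of these triples pierces $\F_c$.

Now take a nearly regular triple, and put
$$a_j=d_j-\eps v_c(\theta_j),\qquad M=\max_j|a_j|,\qquad G_j=\theta_{j+1}-\theta_j-\omega+a_{j+1}-a_j.$$
Then $M\le0.02$ and $|G_j|\le0.05$. Also $a_{j+3}=-a_j$, so $G_k+G_{k+1}+G_{k+2}=-2a_k$. Choosing $k$ with $a_k=-M$, we find an index $j$ with $G_j\ge\frac23M$. Let $t=\theta_j+a_j+\frac12G_j$, and put
$$s=t+\eps^2-\theta_j,\qquad s'=t+\omega-\eps^2-\theta_{j+1}.$$
Then
$$s=a_j+\tfrac12G_j+\eps^2>a_j+\tfrac M3,\qquad s'=a_{j+1}-\tfrac12G_j-\eps^2<a_{j+1}-\tfrac M3.$$
Since $|s|,|s'|<0.05$, the corresponding factors $\lambda$ in \eqref{eq:lin} lie in $[0.9,1.1]$, and so $|1/\lambda-1|<\frac13$. It follows that $L_j>0$ on $J_c(t+\eps^2)$ and $L_{j+1}<0$ on $J_c(t+\omega-\eps^2)$.

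For the other four pairs formed by one of these two segments and one of $L_j,L_{j+1},L_{j+2}$, the sine term in \eqref{eq:lin} has absolute value more than $\frac12$ and determines the sign. Altogether, both segments lie in the convex set $\{L_j>0,\ L_{j+1}<0,\ L_{j+2}<0\}$. Hence the three lines miss $F_c(t)$.
\end{proof}

\begin{lemma}\label{lem:tight}
For fixed $\eta$ and all sufficiently small $\eps$, every colorful triple of $\F_1,\F_2,\F_3$ is tight.
\end{lemma}

\begin{proof}
Suppose that, along a sequence $\eps\to0$, there are colorful triples that are not tight. By Lemma \ref{lem:sectors}, each of them lies in the interiors of three alternate sectors. The apex $P$ lies in the convex hull of the triple, so it stays bounded. Passing to a subsequence, we may assume that each of the three sets keeps its color and its type ($F_c(t)$ or $B(t)$), and that the parameters $t$, the apex and the six rays converge.

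The limit sets have nonempty interiors. So the three limit sectors have positive angles, and the limit lines are distinct. The limit of a set of type $F_c(t)$ contains a chord $S(t)$. By Lemma \ref{lem:rigid}, no set of type $B(t)$ occurs, and for some $\theta$ the configuration has the following form. The rays have directions $e(\theta_j)$, $0\le j\le5$, where $\theta_j\to\theta+j\omega$, and $\theta_{j+3}=\theta_j+\pi$ for $j\le2$. For $j=0,2,4$, the set between rays $j$ and $j+1$ is $F_{c_j}(t_j)$, where $t_j\to\theta+j\omega$ and $\{c_0,c_2,c_4\}=\{1,2,3\}$.

For $j=0,2,4$ put $c_{j+1}=c_j$ and
$$s_j=t_j+\eps^2-\theta_j,\qquad s_{j+1}=t_j+\omega-\eps^2-\theta_{j+1}.$$
All $s_j$ tend to $0$. The angles of three alternate sectors add up to $\pi$, so
\begin{equation}\label{eq:s}
\sum_{j=0}^5(-1)^js_j=6\eps^2.
\end{equation}

Let $d_j=\langle P,n(\theta_j)\rangle$, $a_j=d_j-\eps v_{c_j}(\theta_j)$ and $N=\sum_{j=0}^5|a_j|$. On the segment $J_{c_j}(\theta_j+s_j)$, the function $\langle u,n(\theta_j)\rangle-d_j$ has sign $(-1)^j$. Applying \eqref{eq:lin} at the two ends of this segment, we get $(-1)^js_j>(-1)^ja_j/\lambda$ for two values of $\lambda$, which tend to $1-\eta$ and $1+\eta$. Since $\frac1{1-\eta}>1+\frac\eta2$ and $\frac1{1+\eta}<1-\frac\eta2$, for small $\eps$ this gives
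$$(-1)^js_j\ge(-1)^ja_j+\tfrac\eta2|a_j|.$$
Summing over $j$, and using \eqref{eq:s} and $d_{j+3}=-d_j$, we obtain
\begin{equation}\label{eq:N}
\tfrac\eta2N\le6\eps^2-2(d_0+d_2+d_4)+\eps\sum_{j=0}^5(-1)^jv_{c_j}(\theta_j).
\end{equation}

By \eqref{eq:v}, the last sum tends to $2\sum_cv_c(\theta)=0$. Moreover, $n(\theta_0)+n(\theta_2)+n(\theta_4)\to0$ and $|P|=O(|d_0|+|d_1|)=O(N+\eps)$, so $d_0+d_2+d_4=o(N+\eps)$. Thus \eqref{eq:N} says that $N=o(N+\eps)$, that is, $N=o(\eps)$. But
$$a_j+a_{j+3}=\eps\big(v_{c_{j+3}}(\theta_j)-v_{c_j}(\theta_j)\big)\qquad(j=0,1).$$
Dividing by $\eps$ and passing to the limit gives $v_{c_0}(\theta)=v_{c_2}(\theta)=v_{c_4}(\theta)$. This contradicts the last two identities in \eqref{eq:v}.
\end{proof}

Choose $\eta$, and then $\eps$, so that Lemmas \ref{lem:nopierce} and \ref{lem:tight} both apply. By the compactness argument in Section \ref{sec:three}, each $\F_c$ has a finite subfamily that is not pierced by three lines. These subfamilies prove Theorem \ref{thm:example}. \qed

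\section{Concluding remarks}

The theorems can be applied to every choice of three or four among a larger number of families. If all colorful triples of $\F_1,\dots,\F_n$ have line transversals, then at most two of the families fail to be pierced by three lines. If all colorful triples are tight, then at most three fail.

In the proof of Theorem \ref{thm:four}, the first row of the matrix has sum exactly $m$. The appended column therefore vanishes in that row, and the triple we find contains a member of $\F_1$. So tightness is needed only for the color triples $\{1,2,3\}$, $\{1,2,4\}$ and $\{1,3,4\}$. Two of these are not enough, as one sees by taking $\F_4=\F_3$ in Theorem \ref{thm:example}.

Two questions remain. We do not know whether the lines in Theorem \ref{thm:three} can always be taken concurrent or parallel. We also do not know whether, among three families whose colorful triples are tight, there is always one that is pierced by four lines. By Theorem \ref{thm:example}, four would be best possible.

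\end{document}
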